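\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of logarithmic stability\\ for the surface impedance of an obstacle\\ from far field measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sincich proved that one far field pattern determines the surface impedance of a partially coated obstacle with logarithmic stability. We give a short proof which uses no boundary regularity theory, no doubling inequality and no Muckenhoupt weights. It applies to obstacles whose boundary is merely Lipschitz.
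\end{abstract}

\section{Introduction}

Let $D\subset\R^3$ be an obstacle whose boundary consists of a sound-soft part $\G_D$ and a coated part $\G_I$ with surface impedance $\lambda$. A plane wave with wave number $k>0$ and direction $\omega\in\mathbb S^2$ produces a total field $u=e^{ikx\cdot\omega}+u^s$ satisfying
\begin{equation}\label{Sc}
\left\{
\begin{array}{ll}
\Delta u+k^2u=0 & \text{in }\R^3\setminus\overline D,\\
u=0 & \text{on }\G_D,\\
\partial_\nu u+i\lambda u=0 & \text{on }\G_I,\\
r(\partial_ru^s-iku^s)\to0 & \text{uniformly as }r=|x|\to\infty .
\end{array}
\right.
\end{equation}
Its far field pattern $u_\infty$ is defined by
\[
u^s(r\hat x)=r^{-1}e^{ikr}u_\infty(\hat x)+O(r^{-2}),\qquad \hat x\in\mathbb S^2 .
\]
The \emph{inverse scattering problem} is to recover $\lambda$ from $u_\infty$ when $D$ is known.

After work of Labreuche \cite{La} in an analytic setting, Sincich \cite[Theorem 2.1]{S} proved a logarithmic stability estimate for Lipschitz impedances on a $C^{1,1}$ portion $\G_I$. Since $\lambda=i\partial_\nu u/u$, the difficulty lies in the zeros of $u$ on $\G_I$. In \cite{S}, $C^{1,\alpha}$ bounds are obtained first, and a nonvanishing local solution is constructed in order to reduce to a Neumann condition. The doubling inequality of Adolfsson and Escauriaza \cite{AE} is then adapted to complex solutions and transferred to the surface. Finally $|u|^2$ is shown to be a Muckenhoupt weight. This last step can be avoided, as noted in \cite{ASV}, but the doubling inequality is still needed; see also \cite{S2}.

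Two later arguments do without doubling. Bellassoued, Choulli and Jbalia \cite{BCJ} use a Carleman estimate for a class of smooth obstacles. Alessandrini, Sincich and Vessella \cite{ASV} treat Lipschitz obstacles, using the Rellich identity and propagation of smallness. Both bound the norm of $u$ on surface balls of radius $r$ from below by $\exp(-Cr^{-C})$, and obtain only a log-log modulus.

We show that such an exponential lower bound is enough for a single logarithm. The reason is that $u$ need not be controlled on every surface ball. One good ball, of not too small a radius, suffices. The proof has three steps.
\begin{description}
\item[i)] A chain of balls gives the exponential lower bound. It also shows that two fields with close far field patterns are close outside a thin layer around $\partial D$.
\item[ii)] Every ball of radius $r$ centered on the coated part contains a ball of radius at least $r^K$ in which the surface and volume $L^2$ norms of the fields are comparable, after scaling (Proposition \ref{good}).
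\item[iii)] In that ball we compare the energy fluxes of the two fields through $\partial D$. This bounds $\lambda_1-\lambda_2$.
\end{description}
The only unique continuation result that we quote is the interior three spheres inequality for the Helmholtz equation. Near $\partial D$ we use only the weak formulation. Moreover, the boundary estimates are homogeneous in the fields, so no well-posedness bound for \eqref{Sc} is required. As a result, the $C^{1,1}$ hypothesis and the positivity of $\lambda$ assumed in \cite{S} can be dropped, and the log-log modulus of \cite{ASV} improves to a single logarithm.

Step i) is standard. The passage from the far field to the near field is due to Isakov \cite{I} and Bushuyev \cite{B}, and the chains of balls are those of \cite{S,BCJ,ASV}. In step ii) we reduce a Cauchy estimate to the three spheres inequality by extending the solution across the boundary, following the scheme of \cite{ARRV}. The search for a good ball is inspired by Logunov's hyperplane lemma \cite{Lo} and its boundary versions \cite{LMNN,T}; compare also the iteration in \cite[Lemma 3.1]{CJPP}. Those versions concern the Dirichlet condition on boundaries with small Lipschitz constant, and they rely on almost monotonicity of the frequency or doubling index. Here the elementary recursion \eqref{square} is used instead, and no monotonicity is needed.

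Section 2 states the theorem. Section 3 contains the estimates for the direct problem, and Section 4 completes the proof.

\section{Main assumptions and results}
\subsection{Main hypotheses and notation}

\noindent{\bf Assumptions on the domain.}
The obstacle $D$ is a bounded domain with $0\in D$ and $\operatorname{diam}D\le d$. Its boundary is Lipschitz with constants $r_0,M$. Thus each $x_0\in\partial D$ is the origin of a Cartesian chart in which
\[
D\cap B_{r_0}(x_0)=\{(x',x_3)\in B_{r_0}(x_0):\ x_3>\gamma(x')\},
\qquad \gamma(0)=0,\quad |\nabla\gamma|\le M .
\]
The sets $\G_I,\G_D$ are disjoint and open in $\partial D$, and $\G_D$ may be empty. We make explicit two conventions used tacitly in \cite{S}: the exterior $D^+=\R^3\setminus\overline D$ is connected, and $\G_I\cup\G_D$ covers $\partial D$ up to a set of zero area. The normal $\nu$ points into $D^+$.

Put $R=d+2$, $r_1=\min\{r_0,\frac12\}$ and
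\begin{align*}
D_s^+&=D^+\cap B_s(0), & \G_I^{r_0}&=\{x\in\G_I:\dist(x,\G_D)>r_0\},\\
S_t&=\{x\in D^+:\dist(x,\partial D)<t\}, & E_t&=D^+_{3R}\setminus S_t .
\end{align*}
If $B$ is a ball, $aB$ is the concentric ball with $a$ times its radius.

\medskip
\noindent{\bf A priori information on the impedance term.}
Impedances are real valued and satisfy
\begin{equation}\label{L}
|\lambda(x)|\le\Lambda,\qquad |\lambda(x)-\lambda(y)|\le\Lambda|x-y|/r_0
\qquad(x,y\in\G_I).
\end{equation}
The \emph{a priori data} are $d,r_0,M,\Lambda,k$. Unless otherwise stated, all constants are positive and depend on these data only. The constants $C,c$ may change from line to line. For instance, a ball of radius $\rho\le r_1$ centered on $\partial D$ contains a ball of radius $c\rho$ lying in $D$, and another lying in $D^+$.

\medskip
\noindent{\bf Three classical inequalities.}
Let $\Delta v+k^2v=0$ in a ball $B=B_\rho(x)$ with $\rho\le1$. We use the interior estimate
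\begin{equation}\label{interior}
|v(x)|+|\nabla v(x)|\le C\rho^{-5/2}\|v\|_{L^2(B)}
\end{equation}
and the three spheres inequality: if $B'\subset\frac12B$ is a ball of radius $\kappa\rho$, then
\begin{equation}\label{three}
\|v\|_{L^2(\frac12B)}\le C\|v\|_{L^2(B')}^{\tau}\|v\|_{L^2(B)}^{1-\tau},
\end{equation}
where $C$ and $\tau\in(0,1)$ depend only on $k$ and $\kappa$ (see \cite[Theorems 1.10 and 5.1]{ARRV}). Both extend componentwise to complex and vector valued $v$.

We also use the trace inequality, in the form
\begin{equation}\label{trace}
\int_{\partial D}|g|+\frac1t\int_{S_t}|g|\le C\int_{D^+}\big(|g|+|\nabla g|\big),
\qquad g\in W^{1,1}(D^+),\ t>0 .
\end{equation}
For small $t$ it follows by integrating $\partial_3g$ along vertical segments in a bounded number of charts. For the other values of $t$ the bound on the second term is trivial.

\subsection{The main result}

\begin{theorem}[Stability for $\lambda$]\label{main}
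Let $\lambda_1,\lambda_2$ satisfy \eqref{L}, and let $u_1,u_2$ be corresponding weak solutions of \eqref{Sc}. If $0<\eps<1/e$ and
\begin{equation}\label{farf}
\|u_{1,\infty}-u_{2,\infty}\|_{L^2(\mathbb S^2)}\le\eps,
\end{equation}
then
\begin{equation}\label{aim}
\|\lambda_1-\lambda_2\|_{L^\infty(\G_I^{r_0})}\le C\big(\log(1/\eps)\big)^{-\theta},
\end{equation}
where $C,\theta>0$ depend on the a priori data only.
\end{theorem}

The bound in \cite[Theorem 2.1]{S} is $C(\log\eps^{-\alpha(\eps)})^{-\theta}$, where
\[
\alpha(\eps)=\frac1{1+\log(\log(1/\eps)+e)} .
\]
Since $\alpha(\eps)\le1$, that bound follows from \eqref{aim}. When $\G_D=\emptyset$, which is the setting of \cite{ASV}, the estimate holds on all of $\partial D$.

\section{The direct scattering problem}

A weak solution of \eqref{Sc} is a function $u$ which belongs to $H^1(D_s^+)$ for all $s>d$, has zero trace on $\G_D$, obeys the radiation condition in \eqref{Sc}, and satisfies
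\begin{equation}\label{weak}
\int_{D^+}\big(\nabla u\cdot\nabla\varphi-k^2u\varphi\big)=i\int_{\G_I}\lambda u\varphi
\end{equation}
for all $\varphi\in H^1(D^+)$ with bounded support and zero trace on $\G_D$. We write $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$ for the fundamental solution. From now on $u_1,u_2$ are as in Theorem \ref{main}.

\begin{lemma}[Normalization]\label{norm}
Let $N=\|(u_1,u_2)\|_{L^2(D^+_{3R})}$. Then $N\ge c$ and $\|(u_1,u_2)\|_{L^2(D^+_{4R})}\le CN$.
\end{lemma}

\begin{proof}
Green's representation formula for radiating solutions \cite[Chapter 2]{CK} gives
\[
u_j^s(x)=\int_{|y|=R}\big(u_j(y)\,\partial_{\nu(y)}\Phi(x,y)-\Phi(x,y)\,\partial_\nu u_j(y)\big)\,d\sigma(y),
\qquad |x|>R .
\]
Here $u_j$ may replace $u_j^s$ in the integral because the plane wave contributes zero. By \eqref{interior}, $|u_j|+|\nabla u_j|\le CN$ on $|y|=R$, so $|u_j^s|\le CN$ for $|x|\ge2R$. There we have $1\le|u_j|+CN$, and integration over $2R<|x|<3R$ gives $N\ge c$. Consequently $|u_j|\le1+CN\le CN$ for $|x|\ge2R$.
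\end{proof}

We work with the normalized pair and its mass in a ball $B$:
\[
U=(v_1,v_2)=\frac{(u_1,u_2)}N,\qquad m(B)=\int_{B\cap D^+}|U|^2 .
\]
Thus $m(B_{3R}(0))=1$ and $m(B_{4R}(0))\le C$. For real $\chi\in C_c^\infty(\R^3)$, the choice $\varphi=\chi^2\bar v_j$ in \eqref{weak} gives
\begin{equation}\label{identity}
\int_{D^+}\Big(\chi^2|\nabla v_j|^2+2\chi\bar v_j\nabla v_j\cdot\nabla\chi-k^2\chi^2|v_j|^2\Big)
=i\int_{\G_I}\lambda_j\chi^2|v_j|^2 .
\end{equation}
We use the real part of this identity now, and its imaginary part at the end of the paper.

\begin{lemma}[Energy estimate]
For every ball $B$ of radius $\rho\le3R$ and every $t>0$,
\begin{equation}\label{energy}
\rho^2\int_{\frac34B\cap D^+}|\nabla U|^2+\rho\int_{\frac34B\cap\partial D}|U|^2
+\frac\rho t\int_{\frac34B\cap S_t}|U|^2\le Cm(B).
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac34B$ and $|\nabla\chi|\le C/\rho$. The right side of \eqref{identity} is purely imaginary. Taking real parts and using Young's inequality, we get $\int_{D^+}\chi^2|\nabla U|^2\le C\rho^{-2}m(B)$. Hence $g=\chi^2|U|^2$ has $W^{1,1}(D^+)$ norm at most $C\rho^{-1}m(B)$, and \eqref{trace} bounds the other two terms.
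\end{proof}

\begin{lemma}[Propagation of smallness]\label{chain}
There is a constant $\mu\ge1$ with the following property. If $\Delta v+k^2v=0$ in $D^+$ and $\|v\|_{L^2(D^+_{4R})}\le1$, then for $0<t\le\frac12$ and $x,y\in E_t$,
\[
|v(x)|+|\nabla v(x)|\le Ct^{-3}\|v\|_{L^2(B_t(y))}^{\,t^\mu}.
\]
\end{lemma}

\begin{proof}
There is a chain of balls $B^0=B_{t/4}(y),\dots,B^n=B_{t/4}(x)$, of radii at most $\frac14$, such that
\[
B^{i+1}\subset2B^i,\qquad 4B^i\subset D^+_{4R},\qquad n\le C\log(1/t).
\]
We recall the usual construction. Since $D^+_{4R}$ is a connected Lipschitz domain, the set $H$ of its points at distance greater than $h$ from its boundary is connected for all small $h$, with a threshold depending only on the Lipschitz constants \cite[Proposition 5.5]{ARRV}. Fix such a small constant $h$. Any two points of $H$ are linked by at most $C$ balls of radius $h/4$. If $x\notin H$, move from $x$ in the direction $-e_3$ of a boundary chart until $H$ is reached. After a length $\ell$ the distance to $\partial D$ is at least $c(t+\ell)$. Balls of radii proportional to $t+\ell$ therefore traverse this segment, in either direction, in at most $C\log(1/t)$ steps. Do the same for $y$. At most $C\log(1/t)$ further concentric balls adjust the radii at the junctions and at the two ends.

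By \eqref{three}, $\|v\|_{L^2(B^{i+1})}\le C\|v\|_{L^2(B^i)}^\tau$. Hence
\[
\|v\|_{L^2(B^n)}\le C^{1/(1-\tau)}\|v\|_{L^2(B^0)}^{\tau^n}.
\]
Since $\tau^n\ge t^\mu$ for a suitable $\mu$, the lemma follows from \eqref{interior}.
\end{proof}

\begin{corollary}[Lower bound]
Every ball $B$ centered on $\partial D$, of radius $\rho\le r_1$, satisfies
\begin{equation}\label{lower}
m(B)\ge\exp(-C\rho^{-2\mu}).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{energy} for the ball $B_{3R}(0)$, we have $\int_{S_t}|U|^2\le Ct$ for $t\le1$. So there is a constant $t_0\le\frac12$ with $\int_{E_{t_0}}|U|^2\ge\frac12$, and $|U(x)|\ge c$ at some $x\in E_{t_0}$. Choose a ball $B_t(y)\subset B\cap D^+$ with $t=c\rho\le t_0$. Lemma \ref{chain}, applied to $U/C$, gives $c\le Ct^{-3}m(B)^{t^\mu/2}$. Thus
\[
\log\frac1{m(B)}\le Ct^{-\mu}\log\frac1t\le C\rho^{-2\mu}.\qedhere
\]
\end{proof}

\section{The inverse scattering problem}

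Set $w=v_1-v_2$ and $L=\sqrt{\log(1/\eps)}>1$.

\begin{lemma}[From the far field to the near field]
For $0<t\le\frac12$,
\begin{equation}\label{near}
|w|+|\nabla w|\le Ct^{-3}\,2^{-Lt^\mu}\qquad\text{in }E_t .
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is radiating. Separation of variables \cite[Chapter 2]{CK} gives, for $r\ge R$,
\[
w(r\hat x)=\sum_{l\ge0}h_l(kr)Y_l(\hat x),\qquad w_\infty=\frac1k\sum_{l\ge0}i^{-l-1}Y_l ,
\]
where $Y_l$ is a spherical harmonic of degree $l$. The spherical Hankel functions $h_l$ have no positive zeros, and $is^{l+1}h_l(s)/(2l-1)!!\to1$ locally uniformly in $s>0$ as $l\to\infty$. Hence, for $2R\le r\le3R$ and integers $n\ge1$,
\[
|h_l(kr)|\le(Cn)^n\quad(l<n),\qquad |h_l(kr)|\le C2^{-n}|h_l(kR)|\quad(l\ge n).
\]
By \eqref{farf} and Lemma \ref{norm}, $\|w_\infty\|_{L^2(\mathbb S^2)}\le\eps/N\le Ce^{-L^2}$. By \eqref{interior}, $|w|\le C$ on $|x|=R$. Orthogonality now gives, with $n=\lceil L\rceil$,
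\[
\|w(r\,\cdot)\|_{L^2(\mathbb S^2)}\le C(Cn)^ne^{-L^2}+C2^{-n}\le C2^{-L},\qquad 2R\le r\le3R .
\]
It remains to apply Lemma \ref{chain} to $w/C$ with $|y|=5R/2$.
\end{proof}

Call a ball $B$ \emph{admissible} if it is centered on $\partial D$, has radius $\rho\le r_1$ and does not meet $\G_D$. For such a ball put
\[
b(B)=\rho\int_{\frac12B\cap\partial D}|U|^2 .
\]
We have $m(B)>0$ by \eqref{lower}, and $b(B)\le Cm(B)$ by \eqref{energy}. Our aim is to find a ball for which the reverse inequality holds.

\begin{lemma}[Cauchy estimate]
There is a constant $\tau\in(0,1)$ such that every admissible ball $B$ satisfies
\begin{equation}\label{cauchy}
m(\tfrac14B)\le C\left(\frac{b(B)}{m(B)}\right)^{\tau}m(B).
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and extend $v_j$ by zero to $D$. Let $\Sigma=\frac12B\cap\partial D$ and
\[
P(x)=\int_\Sigma\big(\partial_{\nu(y)}\Phi(x,y)+i\lambda_j(y)\Phi(x,y)\big)v_j(y)\,d\sigma(y),
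\qquad x\in B\setminus\partial D.
\]
The kernel is bounded by $C|x-y|^{-2}$, so the Cauchy--Schwarz inequality gives
\[
|P(x)|^2\le C\int_\Sigma\frac{d\sigma(y)}{|x-y|^{3/2}}\int_\Sigma\frac{|v_j(y)|^2}{|x-y|^{5/2}}\,d\sigma(y).
\]
The first integral is at most $C\rho^{1/2}$, as one sees by projecting $\Sigma$ onto the plane of its chart. Also $\int_B|x-y|^{-5/2}dx\le C\rho^{1/2}$. Therefore $\int_B|P|^2\le Cb(B)$.

For $\varphi\in C_c^\infty(\frac12B)$, integration by parts and \eqref{weak} give
\[
\int v_j\,(\Delta+k^2)\varphi=-\int_\Sigma v_j\,(\partial_\nu\varphi+i\lambda_j\varphi)=\int P\,(\Delta+k^2)\varphi ,
\]
where the second equality follows from $\int\Phi(x,y)(\Delta+k^2)\varphi(x)\,dx=-\varphi(y)$. Thus $v_j-P$ solves the Helmholtz equation in the whole of $\frac12B$. It equals $-P$ on a ball $B'\subset\frac14B\cap D$ of radius $c\rho$. By \eqref{three}, applied in $\frac12B$,
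\[
\int_{\frac14B}|v_j-P|^2\le Cb(B)^\tau\big(m(B)+b(B)\big)^{1-\tau}.
\]
Add the bound for $P$, use $b(B)\le Cm(B)$, and sum over $j$.
\end{proof}

\begin{proposition}[A ball with a large trace]\label{good}
There are constants $c,K$ such that every admissible ball $B_*$ of radius $r$ contains an admissible ball $B$ of radius at least $r^K$ with
\[
b(B)\ge c\,m(B).
\]
\end{proposition}

\begin{proof}
For $0<s\le r$ define
\[
\beta(s)=\sup\left\{\frac{b(B)}{m(B)}:\ B\subset B_*\text{ admissible, of radius at least }s\right\}\le C .
\]
Let $p=\lceil1/\tau\rceil$, with $\tau$ as in \eqref{cauchy}, and let $A=2\cdot4^p$. We claim that there is a constant $C_1\ge1$ such that
\begin{equation}\label{square}
\beta(As)\le C_1\beta(s)^2\qquad\text{whenever }As\le r .
\end{equation}

Let $B\subset B_*$ be admissible, of radius $\rho\ge As$. For $y\in\frac12B\cap\partial D$ put $B^y=B_{\rho/2}(y)\subset B$. The balls $4^{-i}B^y$, $0\le i\le p$, are admissible and have radii at least $\rho/A\ge s$. Applying \eqref{cauchy} $p$ times, we find
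\[
b(4^{-p}B^y)\le\beta(s)\,m(4^{-p}B^y)\le\beta(s)\big(C\beta(s)^\tau\big)^p\,m(B^y)\le C\beta(s)^2m(B).
\]
The left side equals $(\rho/A)\int_{B_{\rho/(2A)}(y)\cap\partial D}|U|^2$, and $\frac12B\cap\partial D$ is covered by at most $CA^3$ of the balls $B_{\rho/(2A)}(y)$. Summing gives $b(B)\le CA^4\beta(s)^2m(B)$. This proves \eqref{square}, since $A$ is a constant.

By \eqref{cauchy}, \eqref{lower} and $m(B_*)\le1$, we have
\[
\beta(r)\ge\frac{b(B_*)}{m(B_*)}\ge c\,m(\tfrac14B_*)^{1/\tau}\ge\exp(-Cr^{-2\mu}).
\]
Iterating \eqref{square} $n$ times therefore yields
\[
\exp(-Cr^{-2\mu})\le C_1\beta(r)\le\big(C_1\beta(A^{-n}r)\big)^{2^n}.
\]
Take $n=\lceil2\mu\log_2(1/r)\rceil$. Then $2^n\ge r^{-2\mu}$, so $\beta(A^{-n}r)\ge e^{-C}/C_1$. Since $r\le\frac12$, we also have $n\le3\mu\log_2(1/r)$. Hence $A^{-n}r\ge r^K$ with $K=1+3\mu\log_2A$, and the proposition follows from the definition of $\beta$.
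\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $q=\lambda_1-\lambda_2$ and let $x_0\in\G_I^{r_0}$ be a point with $q(x_0)\ne0$. Exchanging the indices if necessary, assume $q(x_0)>0$. Put $r=c_0q(x_0)$. By \eqref{L}, the constant $c_0$ can be chosen so small that $B_*=B_r(x_0)$ is admissible and
\[
q\ge r\qquad\text{on }B_*\cap\G_I .
\]
Let $B\subset B_*$ be given by Proposition \ref{good}. Its radius $\rho$ satisfies $r^K\le\rho\le r$. Take $\chi\in C_c^\infty(\frac34B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $|\nabla\chi|\le C/\rho$.

Set
\[
F=|v_1|^2-|v_2|^2,\qquad G=\bar v_1\nabla v_1-\bar v_2\nabla v_2 .
\]
Then $\nabla F=2\operatorname{Re}G$ in $D^+$, and on $\G_I$
\[
q|U|^2=2\big(\lambda_1|v_1|^2-\lambda_2|v_2|^2\big)-(\lambda_1+\lambda_2)F .
\]
The imaginary part of \eqref{identity} thus gives
\[
\int_{\G_I}q\chi^2|U|^2=4\operatorname{Im}\int_{D^+}\chi\,G\cdot\nabla\chi-\int_{\G_I}(\lambda_1+\lambda_2)\chi^2F .
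\]
Since $q\ge r\ge\rho$, the left side is at least $b(B)\ge c\,m(B)$. Estimating the last term by \eqref{trace} with $g=\chi^2F$, we obtain
\begin{equation}\label{flux}
m(B)\le\frac C\rho\int_{\frac34B\cap D^+}\big(|F|+|G|\big).
\end{equation}

Let $0<t\le\frac12$. We split this integral between $S_t$ and $E_t$, using
\[
|F|+|G|\le C\big(|U|+|\nabla U|\big)\cdot
\begin{cases}
|U| & \text{in }S_t,\\
|w|+|\nabla w| & \text{in }E_t .
\end{cases}
\]
The second bound holds because $F=\bar wv_1+\bar v_2w$ and $G=\bar w\nabla v_1+\bar v_2\nabla w$. By \eqref{energy}, the first factor has $L^2(\frac34B\cap D^+)$ norm at most $C\rho^{-1}m(B)^{1/2}$. The second factor is controlled by \eqref{energy} in $S_t$ and by \eqref{near} in $E_t$. Hence \eqref{flux} and the Cauchy--Schwarz inequality give
\[
m(B)\le C\rho^{-2}m(B)^{1/2}\Big((t/\rho)^{1/2}m(B)^{1/2}+t^{-3}2^{-Lt^\mu}\Big).
\]
Choose $t=c\rho^5$, with $c$ so small that the first term on the right is at most $\frac12m(B)$. Absorbing that term and using \eqref{lower}, we arrive at
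\[
\exp(-C\rho^{-2\mu})\le m(B)^{1/2}\le C\rho^{-17}\exp(-cL\rho^{5\mu}).
\]
Taking logarithms gives $L\le C\rho^{-7\mu}\le Cr^{-7\mu K}$. Since $r=c_0q(x_0)$ and $L^2=\log(1/\eps)$, this is
\[
|\lambda_1(x_0)-\lambda_2(x_0)|\le C\big(\log(1/\eps)\big)^{-\theta},\qquad\theta=\frac1{14\mu K}.\qedhere
\]
\end{proof}

\end{document}
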